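\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\rs{\hat{\mathbb{C}}}
\newcommand\R{\mathbb{R}}
\newcommand\Ht{\mathbb{H}^3}
\newcommand\Sh{\mathcal{S}}
\newcommand\Col{\mathcal{C}}
\newcommand\Gr{\mathcal{G}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\sech}{sech}

\title[Renormalized volume, bending and the convex core]{Renormalized volume, bending and the volume of the convex core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the volume of the convex core of a convex cocompact hyperbolic 3-manifold with incompressible boundary exceeds its renormalized volume by at most $2.587|\chi|$, where $\chi$ is the Euler characteristic of the boundary, and that $2.587$ cannot be replaced by $2.3$. The main step is that the bending lamination has length at most $6v_3|\chi|$, where $v_3$ is the volume of the regular ideal tetrahedron. The earlier constants, due to Bridgeman and Canary, were $6.89$ and $6\pi$. For compressible boundary we give bounds with optimal leading coefficients and explicit errors linear in $|\chi|$.
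\end{abstract}

\maketitle

\section{Introduction}

The renormalized volume $V_R(M)$ of a convex cocompact hyperbolic 3-manifold $M$, developed by Krasnov and Schlenker \cite{KS}, is an analytic substitute for the volume $V_C(M)$ of its convex core $C(M)$. Schlenker \cite{Sch13} proved that for quasifuchsian manifolds the two differ by at most a multiple of $|\chi|$, where $\chi=\chi(\partial C(M))$. Bridgeman and Canary \cite{BC17} extended the comparison to all convex cocompact manifolds. When $\partial C(M)$ is incompressible, they proved that
$$0\le V_C(M)-V_R(M)\le 6.89|\chi|\qquad\text{and}\qquad L(\beta_M)\le 6\pi|\chi|,$$
where $L(\beta_M)$ is the length of the bending lamination of $\partial C(M)$. The second estimate sharpens earlier ones in \cite{Bri,BC05}. Bridgeman, Brock and Bromberg \cite{BBB} later showed that $V_C(M)-V_R(M)$ lies between $\frac14L(\beta_M)$ and $\frac12L(\beta_M)$. As far as we know, the constants $6.89$ and $6\pi$ have not been lowered since.

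In this paper we replace them by constants which are within $13\%$ of the best possible ones. Throughout, $M=\Ht/\Gamma$ is orientable, convex cocompact and non-compact, and $\Gamma$ is non-abelian.

\begin{theorem}\label{main incomp}
If $\partial C(M)$ is incompressible, then
$$V_C(M)-2.587|\chi|\le V_R(M)\le V_C(M).$$
Moreover, there is such a manifold with $V_R(M)<V_C(M)-2.3|\chi|$.
\end{theorem}

The proof rests on a new estimate for the bending, which does not require incompressibility. Let $\eta$ be the injectivity radius of the intrinsic metric on the boundary of the universal cover of $C(M)$, so that $\eta=\infty$ exactly when $\partial C(M)$ is incompressible. Let $v_3=1.01494\ldots$ be the volume of the regular ideal tetrahedron.

\begin{theorem}\label{main bending}
For every $M$,
$$L(\beta_M)\le\left(6v_3+\frac{2\pi^3}{\eta}\right)|\chi|.$$
In particular, if $\partial C(M)$ is incompressible, then $L(\beta_M)\le 6v_3|\chi|<6.09|\chi|$. There is such a manifold with $L(\beta_M)>5.5|\chi|$.
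\end{theorem}

So the bending length of an incompressible boundary is always less than its area $2\pi|\chi|$.

For compressible boundary, the upper bound for $V_C(M)-V_R(M)$ obtained in \cite[Theorem 1.2]{BC17} is $|\chi|\left(45\log\frac1{\min\{1,\eta\}}+67\right)$. We obtain the optimal coefficient as $\eta\to0$, and we recover the constant of Theorem \ref{main incomp} as $\eta\to\infty$.

\begin{theorem}\label{main eta}
If $\partial C(M)$ is compressible, then
$$V_C(M)-V_R(M)\le|\chi|\,\min\left\{2.587+\frac{23.4}{\eta},\ \ \frac{3\pi}{2}\log\frac1{\min\{1,\eta\}}+64\right\}.$$
The coefficient $\frac{3\pi}2$ cannot be decreased, whatever additive constant is allowed.
\end{theorem}

One may also work with the Poincar\'e metric on the conformal boundary $\partial_cM=\Omega(\Gamma)/\Gamma$. Let $\nu$ be the injectivity radius of this metric on the domain of discontinuity $\Omega(\Gamma)$. Let $\Sh$ be the set of simple closed geodesics $\gamma$ in $\partial_cM$ which are null-homotopic in $M\cup\partial_cM$ and have length $\ell(\gamma)\le2\sinh^{-1}(1)$.

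\begin{theorem}\label{main nu}
For every $M$,
$$\sum_{\gamma\in\Sh}\left(\frac{\pi^3}{\ell(\gamma)}-11\right)\le V_C(M)-V_R(M)\le\sum_{\gamma\in\Sh}\frac{\pi^3}{\ell(\gamma)}+40|\chi|.$$
Consequently,
$$V_C(M)-V_R(M)\le|\chi|\left(\frac{3\pi^3}{4\nu}+40\right),$$
and, if $\nu\le\sinh^{-1}(1)$, then $V_C(M)-V_R(M)\ge\frac{\pi^3}{2\nu}-11$. The coefficients $\frac{3\pi^3}4$ and $\frac{\pi^3}2$ are optimal.
\end{theorem}

Here $\frac{3\pi^3}4\approx23.3$ and $\frac{\pi^3}2\approx15.5$; the corresponding bounds in \cite[Theorem 1.3]{BC17} are $|\chi|(\frac{205}\nu+202)$ and $\frac9\nu-9$. The leading term in Theorem \ref{main nu} is not new. Schlenker and Witten \cite[Appendix A]{SW} found the first term in the expansion of $V_R$ when a compressible curve is pinched. Giovannini \cite{Gio} showed that, after a correction by such terms, $V_R$ differs from $V_C$ by at most a constant depending on the topology of the boundary (see also \cite{Sch25}). What Theorem \ref{main nu} adds is an explicit error which is linear in $|\chi|$.

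To prove Theorem \ref{main bending} we count the faces and the edges of the convex hull boundary which meet a horoball, and then average over horoballs. Counting maxima against saddles above each level, and integrating over the level and over a pole, is also the mechanism in OpenAI's proof of Brennan's conjecture \cite{OAI} and in its simplification by Binder, Ivrii, Prause and Smirnov \cite{BIPS}. Our argument may be viewed as an equivariant, polyhedral version of that idea. It does not use their results.

We have not determined the best constants in the incompressible case. Our results place them in $(2.3,\,2.587]$ for the volume and in $(5.5,\,6v_3]$ for the bending. We do not claim that the additive constants in Theorems \ref{main eta} and \ref{main nu} are sharp.

\section{Renormalized volume and the Thurston metric}

In this section we fix notation and express $V_C(M)-V_R(M)$ as an integral over the conformal boundary. We use the normalizations of \cite{BC17}. In particular, conformal metrics are length elements, so the square of a metric is its area form.

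Let $\Lambda$ be the limit set of $\Gamma$, which has measure zero, and let $CH(\Lambda)$ be its convex hull. If $\Lambda$ lies in a circle, then $\partial CH(\Lambda)$ is understood, as usual, to be the double of $CH(\Lambda)$. See \cite{EM} for the structure of $\partial CH(\Lambda)$ and of its bending lamination.

For $p\in\Ht$, let $v_p$ be the \emph{visual metric} on $\rs$, of total area $4\pi$. For fixed $w\in\rs$, the function $p\mapsto\log v_p(w)$ has unit gradient pointing towards $w$, and its superlevel sets are the horoballs based at $w$. For a closed convex set $E\subset\Ht$ we put
$$\tau_E(w)=\sup_{p\in E}v_p(w).$$
If $w$ is not in the closure of $E$, the supremum is attained at exactly one point, the \emph{nearest point retraction} of $w$ to $E$. Two cases follow at once from the formula $v_{(z,t)}=2t|dw|/(t^2+|w-z|^2)$ in the upper half-space.
\begin{enumerate}
\item[(a)] If $E$ is the geodesic from $0$ to $\infty$, then $\tau_E=|dw|/|w|$.
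\item[(b)] If $E$ is a plane, then $\tau_E$ is the Poincar\'e metric on each of the two disks it bounds, and the retraction maps each disk isometrically onto $E$. If $w$ retracts to $p$, then $v_q(w)=v_p(w)\sech d(p,q)$ for all $q\in E$.
\end{enumerate}

The \emph{Thurston metric} $\tau$ of a domain is the infimum of the Poincar\'e metrics of the round disks that it contains, so it decreases when the domain grows. On $\Omega(\Gamma)$ it equals $\tau_{CH(\Lambda)}$, and it descends to a $C^{1,1}$ metric on $\partial_cM$. It satisfies $\rho\le\tau$, where $\rho$ is the Poincar\'e metric, and on a simply connected domain $\tau\le2\rho$. On the component of $\partial_cM$ facing a component $S$ of $\partial C(M)$ with bending lamination $\beta$, its area is
\begin{equation}\label{area}
\Area(S)+L(\beta).
\end{equation}
If $\beta$ consists of closed geodesics, then $\tau$ is obtained from $S$ by inserting along each of them a flat annulus whose width is the bending angle. For these facts see \cite[Sections 3 and 4]{BC17}, \cite{Dum} and \cite{KP}.

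The \emph{$W$-volume} of a compact convex submanifold $N\subset M$ with $C^{1,1}$ boundary is $\operatorname{vol}(N)-\frac12\int_{\partial N}H\,dA$, where $H$ is the average of the principal curvatures. A $C^{1,1}$ conformal metric $h$ on $\partial_cM$ determines convex Epstein submanifolds $N_r(h)$ for large $r$, and $W(h)=W(N_r(h))+r\pi\chi$ is independent of $r$. The \emph{renormalized volume} is $V_R(M)=W(\rho)$.

\begin{lemma}\label{W tau}
{\rm (Schlenker \cite{Sch13}; see \cite[Section 3 and Lemma 4.1]{BC17})}
$$V_R(M)\le W(\tau)=V_C(M)-\tfrac14L(\beta_M).$$
\end{lemma}

From now on we write $\tau=e^u\rho$, so that $u\ge0$. The next formula is a case of the Polyakov formula for the $W$-volume.

\begin{lemma}\label{formula}
With all terms computed in the metric $\rho$ on $\partial_cM$,
$$L(\beta_M)=\int(e^{2u}-1)\,dA,\qquad V_C(M)-V_R(M)=\frac14\int\left(e^{2u}-1+2u-|\nabla u|^2\right)dA.$$
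\end{lemma}

\begin{proof}
The first identity is \eqref{area}. For a smooth function $\varphi$, the conformal variation formula of \cite[Section 7]{KS} (see also \cite{GMS}) reads
$$\frac{d}{dt}W(e^{t\varphi}\rho)=-\frac12\int\varphi K_t\,dA_t,$$
where $K_t\,dA_t=-(1+t\Delta\varphi)\,dA$ is the curvature form of $e^{t\varphi}\rho$. Therefore
$$W(e^\varphi\rho)-W(\rho)=\frac14\int(2\varphi-|\nabla\varphi|^2)\,dA.$$
Now approximate $u$ in $C^1$ by smooth functions $\varphi$ with uniformly bounded second derivatives. For one fixed large $r$, the submanifolds $N_r(e^\varphi\rho)$ are convex and converge to $N_r(\tau)$. Volume and total mean curvature are continuous on convex sets, by Steiner's formula, so the identity also holds for $\varphi=u$. Lemma \ref{W tau} completes the proof.
\end{proof}

Discarding the gradient term and applying Jensen's inequality to $\int2u\,dA$ gives
\begin{equation}\label{jensen}
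V_C(M)-V_R(M)\le|\chi|\,\Psi\!\left(\frac{L(\beta_M)}{2\pi|\chi|}\right),\qquad\Psi(x)=\frac\pi2\big(x+\log(1+x)\big).
\end{equation}
This is also the bound given by the theorem of Krasnov and Schlenker \cite[Section 7]{KS} that $\rho$ maximizes $W$ among conformal metrics of the same area.

\section{The length of the bending lamination}

We first treat bending along closed geodesics. The following proposition is the heart of the paper.

\begin{prop}\label{count}
Let $S$ be a component of $\partial C(M)$ whose bending lamination $\beta$ is a non-empty finite union of closed geodesics. Then
$$L(\beta)\le\int_S\sech^2d(p,\beta)\,dA(p)+\frac{\pi^2}{\eta}\Area(S),$$
where $d$ is the intrinsic distance on $S$.
\end{prop}

\begin{proof}
Let $D$ be a component of $\partial CH(\Lambda)$ covering $S$, let $\Omega_0$ be the component of $\Omega(\Gamma)$ facing it, and let $\Gamma_0$ be their stabilizer. The bending lines of $D$, which we call \emph{edges}, form a locally finite family. They cut $D$ into \emph{faces}, each of which is a closed convex subset of a plane. Let $\Gr$ be the dual graph, with a vertex for each face $F$ and an edge for each edge $e$. It is homotopy equivalent to $D$.

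Fix $w\in\Omega(\Gamma)$, not necessarily in $\Omega_0$, and a unit of length at $w$. Put $f(p)=v_p(w)^2$, and for $t>0$ let $D_t=\{p\in D: f(p)\ge t\}$. This is the intersection of $D$ with a horoball based at $w\notin\Lambda$, so it is compact. The faces and edges which meet $D_t$ are those with $\tau_F(w)^2\ge t$ and $\tau_e(w)^2\ge t$, and they form a finite subgraph $\Gr_t$ of $\Gr$. Let $b_0(t)$ and $b_1(t)$ be its Betti numbers. The number of vertices of $\Gr_t$ plus $b_1(t)$ equals the number of edges plus $b_0(t)$. Integrating in $t$ gives
\begin{equation}\label{euler}
\sum_F\tau_F(w)^2+\int_0^\infty b_1(t)\,dt=\sum_e\tau_e(w)^2+\int_0^\infty b_0(t)\,dt.
\end{equation}
Each of these four terms is a non-negative $\Gamma_0$-invariant area form in $w$. We integrate them over $\Omega(\Gamma)/\Gamma_0$, recalling that $\Omega(\Gamma)$ has full measure in $\rs$.

\smallskip
\emph{Faces and edges.} Let $l$ be the total length of the closed leaves of $\beta$, counted without weights. By (a), the integral of $\tau_e^2$ modulo the stabilizer of $e$ is $2\pi$ times the length of the corresponding leaf. So $\sum_e\tau_e^2$ has integral $2\pi l$.

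The points which retract to the interior of a face $F$ form two regions, one on each side of its plane. By (b), each of them is isometric to the interior of $F$ in the metric $\tau_F$. The points which retract to an edge $e$ of $F$ form a sector of angle $\pi$, on which $\tau_F=\tau_e$. Every leaf of $\beta$ has two sides, so $\sum_F\tau_F^2$ has integral $2\Area(S)+2\pi l$.

\smallskip
\emph{Components.} Say that a face $F$ is \emph{hidden} from $w$ if the retraction $p_F$ of $w$ to $F$ is an interior point of $F$, and $w$ lies on the inner side of the plane of $F$, that is, on the side opposite to the outward normal of $D$. By (b), a hidden face is an isolated vertex of $\Gr_t$ whenever
$$\tau_F(w)^2\sech^2d(p_F,\partial F)<t\le\tau_F(w)^2.$$
If $w\in\Omega_0$, then the retraction of $w$ to $CH(\Lambda)$ lies in some face $F_0$ of $D$. This face is not hidden: if the retraction is an interior point of $F_0$, then the plane of $F_0$ is the only support plane there, and $w$ lies on its outer side. Since $F_0$ belongs to $\Gr_t$ for $t\le\tau(w)^2$, it accounts for one more component for these $t$. Hence
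$$\int_0^\infty b_0(t)\,dt\ge\mathbf 1_{\Omega_0}(w)\,\tau(w)^2+\sum_{F\text{ hidden}}\tau_F(w)^2\tanh^2d(p_F,\partial F).$$
By \eqref{area} and (b), the integral of the right side is
$$\Area(S)+L(\beta)+\int_S\tanh^2d(p,\beta)\,dA.$$

\smallskip
\emph{Cycles.} If $D$ is simply connected, then $\Gr$ is a tree and $b_1(t)=0$. In general, suppose that $t$ is not one of the countably many values $\tau_F(w)^2$, $\tau_e(w)^2$. Then $D_t$ is a compact planar surface, assembled from the convex sets $D_t\cap F$ along the segments $D_t\cap e$. So the inclusion $D_t\subset D$ is homotopy equivalent to the inclusion $\Gr_t\subset\Gr$, and each component of $D_t$ is $\pi_1$-injective in $D$. A component with first Betti number $k\ge1$ therefore has $k+1$ boundary curves, all of them essential in $D$ and of length at least $2\eta$. Thus $2\eta\,b_1(t)\le\length(\partial D_t)$, and the coarea formula gives
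$$\int_0^\infty b_1(t)\,dt\le\frac1{2\eta}\int_D|\nabla f|\,dA=\frac1\eta\int_Dv_p(w)^2\sin\psi(p,w)\,dA(p).$$
Here $\psi(p,w)$ is the angle at $p$ between the normal to $D$ and the direction of $w$. Integrating an invariant form over $D\times(\Omega(\Gamma)/\Gamma_0)$ is the same as integrating it over $(D/\Gamma_0)\times\Omega(\Gamma)$, and the integral of $\sin\psi$ over the unit sphere is $\pi^2$. So the $b_1$ term has integral at most $\pi^2\Area(S)/\eta$.

\smallskip
Substituting these computations in \eqref{euler}, we find that
$$2\Area(S)+2\pi l+\frac{\pi^2}\eta\Area(S)\ge2\pi l+\Area(S)+L(\beta)+\int_S\tanh^2d(p,\beta)\,dA.$$
Since $1-\tanh^2=\sech^2$, this is the claim.
\end{proof}

The constant $v_3$ enters through the next computation.

\begin{lemma}\label{triangle}
If $\beta$ is a non-empty union of disjoint simple closed geodesics on a closed hyperbolic surface $S$, then
$$\int_S\sech^2d(p,\beta)\,dA\le6v_3|\chi(S)|.$$
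\end{lemma}

\begin{proof}
Extend $\beta$ to a maximal geodesic lamination. Its complement has full measure and consists of $2|\chi(S)|$ ideal triangles $T$, in each of which $d(p,\beta)\ge d(p,\partial T)$. So it suffices to show that $\int_T\sech^2d(p,\partial T)\,dA=3v_3$.

Let $T$ have vertices $0,1,\infty$, and write $z=e^s(\sin\phi+i\cos\phi)$. The distance $d$ to the side $(0,\infty)$ satisfies $\sech d=\cos\phi$, and $dA=ds\,d\phi/\cos^2\phi$. The third of $T$ which is closest to this side is given by $0\le\operatorname{Re}z\le\frac12$ and $|z-1|\ge1$, that is, by $0\le\phi\le\frac\pi6$ and $|s|\le-\log(2\sin\phi)$. So the integral is
$$-6\int_0^{\pi/6}\log(2\sin\phi)\,d\phi,$$
which equals $3v_3$ by the Lobachevsky formula for the volume of an ideal tetrahedron \cite{Mil}.
\end{proof}

We now pass to arbitrary laminations. Recall that weighted multicurves are dense in the space $\mathcal{ML}$ of measured laminations, and that length is continuous on $\mathcal T\times\mathcal{ML}$, where $\mathcal T$ is Teichm\"uller space.

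\begin{prop}\label{bending}
For every $M$, $L(\beta_M)\le(6v_3+2\pi^3/\eta)|\chi|$.
\end{prop}

\begin{proof}
If $\beta_M$ is a weighted multicurve, apply Proposition \ref{count} and Lemma \ref{triangle} to each component of $\partial C(M)$ which is not totally geodesic.

Suppose next that $\partial C(M)$ is incompressible, and let $S$ be one of its components, with bending lamination $\beta$. In the notation above, $\Gamma_0$ is quasifuchsian, and $S$ is the component of the boundary of its convex core which faces $\Omega_0/\Gamma_0$. By Thurston's theorem (see \cite{Dum}), grafting is a homeomorphism from $\mathcal T(S)\times\mathcal{ML}(S)$ to the space of projective structures on $S$, and it takes $(S,\beta)$ to $\Omega_0/\Gamma_0$. The projective structures which arise in this way from quasifuchsian groups form an open set. So there are weighted multicurves $\beta_n\to\beta$ such that $S$, bent along $\beta_n$, is a boundary component of a quasifuchsian convex core. We have $L(\beta_n)\le6v_3|\chi(S)|$, and we let $n\to\infty$ and sum over $S$.

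Finally, suppose that $\partial C(M)$ is compressible. If $\Lambda$ lies in a circle, then $\beta_M$ is already a multicurve. Otherwise, consider the space of non-Fuchsian convex cocompact structures on $M$ up to isotopy, an open subset of $\mathcal T(\partial_cM)$. The bending lamination and the intrinsic metric of $\partial C(M)$ are continuous on this space \cite{KeS,Bon}, and hence so are $L(\beta_M)$ and $\eta$. Dular and Schlenker \cite{DS} proved that such a structure is determined by its bending lamination. By invariance of domain, the bending map to $\mathcal{ML}(\partial_cM)$ is open. So $M$ is a limit of structures which are bent along multicurves, and the inequality passes to the limit.
\end{proof}

\medskip\noindent
{\bf Remark:} The theorem of Dular and Schlenker is used only for compressible boundary. Theorems \ref{main incomp} and \ref{main nu} do not depend on it.

\section{The Thurston metric on short collars}

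In this section we estimate the integral in Lemma \ref{formula} when $\eta$ is small. By the collar theorem \cite[Chapter 4]{Bus}, primitive closed geodesics of length at most $2\sinh^{-1}(1)$ are simple and disjoint, so $\Sh$ has at most $\frac32|\chi|$ elements. If $\gamma\in\Sh$ has length $\ell$, let $d$ be the distance to $\gamma$ and put
$$\Col_\gamma=\{\sinh(\ell/2)\sinh d<1\}.$$
These collars are disjoint annuli, and they lift homeomorphically to $\Omega(\Gamma)$. Their areas and moduli are
$$\Area_\rho(\Col_\gamma)=\frac{2\ell}{\sinh(\ell/2)},\qquad m_\gamma=\frac\pi\ell-\frac2\ell\arctan\sinh(\ell/2).$$
As $\ell\le2\sinh^{-1}(1)$, we have
\begin{equation}\label{collar data}
3.525\le\Area_\rho(\Col_\gamma)\le4,\qquad m_\gamma\ge0.89,\qquad\frac\pi\ell-1\le m_\gamma\le\frac\pi\ell-0.89.
\end{equation}
Put $k=2+2\sqrt2$. Define $\sigma=\min\{1,\sinh(\ell/2)\cosh d\}$ on each collar $\Col_\gamma$, and $\sigma=1$ outside the collars.

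\begin{lemma}\label{pointwise}
On $\partial_cM$ we have $e^u\le k/\sigma$.
\end{lemma}

\begin{proof}
Let $r$ be the injectivity radius of $\Omega(\Gamma)$ at a point $z$. We claim that $\sinh r\ge\sigma$. If $\sinh r<1$, then the shortest geodesic loop at $z$ projects to a loop homotopic to the $j$-th power of a primitive closed geodesic $\gamma$, for some $j\ge1$. As $\Gamma$ is torsion-free, $\gamma\in\Sh$. Moreover $\sinh r\ge\sinh(j\ell/2)\cosh d$. So $z$ projects into $\Col_\gamma$, and the claim follows.

The ball $B$ of radius $r'=\sinh^{-1}\sigma$ about $z$ is thus a simply connected subdomain of $\Omega(\Gamma)$. Its Poincar\'e metric at $z$ is $\coth(r'/2)\rho$, and $\tau$ is at most the Thurston metric of $B$. Hence
\[e^u\le2\coth(r'/2)=\frac{2(1+\sqrt{1+\sigma^2})}{\sigma}\le\frac k\sigma.\qedhere\]
\end{proof}

Identify $\Col_\gamma$ with one of its lifts. Since the lift is essential in $\Omega(\Gamma)$, both of its complementary components meet $\Lambda$. Normalize so that $0$ and $\infty$ are points of $\Lambda$ in different components. Let $r_1$ be the largest value of $|z|$ on the component containing $0$, and let $r_2$ be the smallest value on the other one. Teichm\"uller's extremal theorem \cite[Chapter 4]{Ahl} states that $e^{2\pi m_\gamma}\le16(1+r_2/r_1)$. Since $e^{2\pi m_\gamma}>144$, we get $r_2/r_1>8$. So $\Col_\gamma$ contains the round annulus $\{r_1<|z|<r_2\}$, and $T_\gamma=\log(r_2/r_1)$ satisfies
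\begin{equation}\label{round}
T_\gamma>\log8,\qquad2\pi m_\gamma\le T_\gamma+\log18.
\end{equation}

\begin{lemma}\label{collar area}
If $\gamma\in\Sh$, then $4\pi^2m_\gamma\le\Area_\tau(\Col_\gamma)\le4\pi^2m_\gamma+97$.
\end{lemma}

\begin{proof}
We use the length-area inequality: if every essential curve in an annulus of modulus $m$ has length at least $2\pi$ in a conformal metric, then the annulus has area at least $4\pi^2m$. Since $0,\infty\in\Lambda$, (a) gives $\tau\ge|dz|/|z|$, and the lower bound follows.

Let $\omega=\frac{2\pi}{\ell\cosh d}\,\rho$ be the flat metric of circumference $2\pi$ on $\Col_\gamma$. It has area $4\pi^2m_\gamma$. On the collar $\cosh d/\sigma\le\coth(\ell/2)$, so Lemma \ref{pointwise} gives
$$\left(\frac\tau\omega\right)^2\le\left(\frac{k\,\ell\coth(\ell/2)}{2\pi}\right)^2\le\left(\frac{k\sqrt2\sinh^{-1}(1)}\pi\right)^2<3.67.$$

We do better on $U=\{2r_1<|z|<r_2/2\}$, which has modulus $T'/2\pi$, where $T'=T_\gamma-\log4$. Comparing $\tau$ with the Poincar\'e metric of the round disk whose diameter is the radial segment from $r_1z/|z|$ to $r_2z/|z|$ gives
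$$\tau\le(1+\epsilon_1+\epsilon_2)\frac{|dz|}{|z|},\qquad\epsilon_1=\frac{r_1}{|z|-r_1},\quad\epsilon_2=\frac{|z|}{r_2-|z|}.$$
Now $(1+\epsilon_1+\epsilon_2)^2\le1+2\sum_i(\epsilon_i+\epsilon_i^2)$, and $\epsilon_i+\epsilon_i^2=|d\epsilon_i/d\log|z||$. On $U$ each $\epsilon_i$ is monotone in $|z|$, with values in $(0,1)$. Hence $\Area_\tau(U)\le2\pi T'+8\pi$.

By the length-area inequality, $\Area_\omega(U)\ge2\pi T'$. Therefore
\begin{align*}
\Area_\tau(\Col_\gamma)&\le2\pi T'+8\pi+3.67\,(4\pi^2m_\gamma-2\pi T')\\
&=4\pi^2m_\gamma+8\pi+2.67\cdot2\pi\,(2\pi m_\gamma-T').
\end{align*}
By \eqref{round}, $2\pi m_\gamma-T'\le\log72$, and $8\pi+2.67\cdot2\pi\log72<97$.
\end{proof}

\begin{prop}\label{moduli}
For every $M$,
$$\sum_{\gamma\in\Sh}(\pi^2m_\gamma-1)\le V_C(M)-V_R(M)\le\sum_{\gamma\in\Sh}(\pi^2m_\gamma+5.5)+40|\chi|.$$
\end{prop}

\begin{proof}
Since $u\ge0$, Lemmas \ref{formula} and \ref{collar area} and \eqref{collar data} give $L(\beta_M)\ge\sum(4\pi^2m_\gamma-4)$. The lower bound now follows from Lemma \ref{W tau}.

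Put $k'=k^2-1+2\log k$. By Lemma \ref{pointwise}, $e^{2u}-1+2u\le k'$ outside the collars. On $\Col_\gamma$ we have $\sigma\ge\sinh(\ell/2)\sinh d$, and this last function is uniformly distributed in $[0,1]$ with respect to hyperbolic area. So the average of $u$ over $\Col_\gamma$ is at most $\log k+1$, and
$$\int_{\Col_\gamma}(e^{2u}-1+2u-k')\,dA_\rho\le4\pi^2m_\gamma+97-(k^2-2)\Area_\rho(\Col_\gamma)\le4\pi^2m_\gamma+22.$$
The upper bound follows from Lemma \ref{formula}, since $\frac\pi2k'=39.99\ldots<40$.
\end{proof}

The round annulus also produces a short curve on the boundary of the convex hull.

\begin{lemma}\label{neck}
If $\gamma\in\Sh$, then $\eta\le\pi/\sinh(T_\gamma/2)$.
\end{lemma}

\begin{proof}
Let $P$ be the plane bounded by $\{|z|=\sqrt{r_1r_2}\}$. The round disks used in the proof of Lemma \ref{collar area} are disjoint from $\Lambda$. The planes which they bound are orthogonal to $P$ and lie at distance $R$ from the axis $(0,\infty)$, where $\sinh R\,\sinh(T_\gamma/2)=1$. So the convex set $P\cap CH(\Lambda)$ lies in a disk of radius $R$ in $P$, and its perimeter is at most $2\pi\sinh R$. Its boundary is a closed curve in $\partial CH(\Lambda)$. This curve is essential, because the parts of $CH(\Lambda)$ on the two sides of $P$ are both unbounded. Hence $2\eta\le2\pi\sinh R$.
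\end{proof}

\section{Proofs of main results}

We begin with the incompressible case and with the examples which show that little room is left there.

\begin{proof}[Proof of Theorems \ref{main incomp} and \ref{main bending}]
The bound on $L(\beta_M)$ is Proposition \ref{bending}, and $V_R(M)\le V_C(M)$ by Lemma \ref{W tau}. Put $x_0=3v_3/\pi=0.96919\ldots$, so that
$$\frac{L(\beta_M)}{2\pi|\chi|}\le x_0+\frac{\pi^2}\eta.$$
The function $\Psi$ in \eqref{jensen} is increasing and concave, with
$$\Psi(x_0)=\frac{3v_3}2+\frac\pi2\log\left(1+\frac{3v_3}\pi\right)=2.5868\ldots,\qquad\pi^2\Psi'(x_0)=23.37\ldots.$$
Therefore, for every $M$,
\begin{equation}\label{all eta}
V_C(M)-V_R(M)\le\left(2.587+\frac{23.4}\eta\right)|\chi|.
\end{equation}
Taking $\eta=\infty$ gives the inequality in Theorem \ref{main incomp}. The examples are supplied by the next proposition.
\end{proof}

\begin{prop}\label{example}
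There is a convex cocompact hyperbolic 3-manifold $M$ with incompressible boundary such that $L(\beta_M)>5.5|\chi|$ and $V_C(M)-V_R(M)>2.3|\chi|$.
\end{prop}

\begin{proof}
\emph{A polyhedron.} Let $a=\frac53$ and $1<b<\frac{11}8$. Consider a basis $e_1,\dots,e_4$ of $\R^4$ with Gram matrix
$$\begin{pmatrix}1&0&-a&-\frac12\\0&1&-\frac12&-b\\-a&-\frac12&1&0\\-\frac12&-b&0&1\end{pmatrix}.$$
The span of $e_1-e_3$ and $e_2-e_4$ is positive definite. Its orthogonal complement, spanned by $e_1+e_3$ and $e_2+e_4$, has signature $(1,1)$ because $(a-1)(b-1)<\frac14$. So the form has signature $(3,1)$, and we view $\Ht$ as its set of negative lines. Consider the cone
$$\Big\{x=\sum x_ie_i:\ x_i\ge0\text{ and }\langle x,e_i\rangle\le0\text{ for all }i\Big\},$$
which contains $\sum e_i$ in its interior. On this cone $\langle x,x\rangle=\sum x_i\langle x,e_i\rangle\le0$. Equality forces $x=0$, since no principal minor of the Gram matrix vanishes. So the cone defines a compact polyhedron $\Pi\subset\Ht$, with faces in the planes $P_i=e_i^\perp$ and $Q_i=\{x_i=0\}$.

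The plane $Q_j$ is orthogonal to $P_i$ for $i\ne j$. It does not meet $P_j$ in $\Pi$, since a common point would be a multiple of a basis vector. The planes $P_1,P_3$ are disjoint, as are $P_2,P_4$, and the other pairs of the $P_i$ meet at angles $\frac\pi2$ or $\frac\pi3$. Among the $Q_i$, only the pairs $Q_2,Q_4$ and $Q_1,Q_3$ meet in $\Ht$. It follows that the faces in $Q_2$ and $Q_4$ are quadrilaterals with angles $\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi3$. They share a base, the common perpendicular of $P_1$ and $P_3$, of length $y=\cosh^{-1}a=\log3$.

The dihedral angle $\pi-\theta$ along this base is the angle between the projections of $e_2$ and $e_4$ to $\{e_1,e_3\}^\perp$. The dihedral angle $\pi-\theta'$ between $Q_1$ and $Q_3$ is found in the same way. The result is
$$\cos\theta=\frac{4b(a^2-1)-a}{4a^2-3},\qquad\cos\theta'=\frac{4a(b^2-1)-b}{4b^2-3}.$$
As $b\to1$, we have $\cos\theta\to\frac{49}{73}$, and $\theta'$ tends to $\pi$ from below. So we can choose $b$ arbitrarily close to $1$ with $\pi-\theta'=\pi/n$ for an integer $n$.

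\smallskip
\emph{The manifold.} Declare every face of $\Pi$ to be a mirror, except those in $Q_2$ and $Q_4$. The mirrors meet each other at submultiples of $\pi$ and meet the two remaining faces orthogonally. We obtain a compact hyperbolic orbifold with locally convex boundary. Its universal cover is a convex subset of $\Ht$ whose boundary is bent only along complete geodesics. So the orbifold is the convex core of a convex cocompact Coxeter group. The fundamental group of its boundary is the Coxeter group on the four reflections in the $P_i$. This is a standard subgroup, so the boundary is incompressible.

By Selberg's lemma there is a torsion-free, orientation-preserving subgroup of finite index. Let $M$ be its quotient. Then $\partial C(M)$ is incompressible and is tiled by $12|\chi|$ copies of our quadrilateral, which has area $\frac\pi6$. With $c=\theta/2$ we get $L(\beta_M)=12yc|\chi|$. As $b\to1$,
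$$c\to\tfrac12\cos^{-1}\tfrac{49}{73}=0.41746\ldots,\qquad yc\to0.45863\ldots.$$
So $L(\beta_M)>5.5|\chi|$ when $b$ is close to $1$.

\smallskip
\emph{The volume.} The Thurston metric has curvature $-1$ on a region $Y\subset\partial_cM$ of area $2\pi|\chi|$ and is flat elsewhere. Thus $\Delta_\tau u=\mathbf 1_Y-e^{-2u}$ almost everywhere. Multiplying by $u$ and integrating gives $\int u\,dA_\rho=\int_Yu\,dA_\tau+\int|\nabla u|^2dA_\tau$. Also $\int e^{-2u}dA_\tau=\Area_\tau(Y)$. So Lemma \ref{formula} becomes
\begin{equation}\label{dual}
4\big(V_C(M)-V_R(M)\big)=L(\beta_M)+\int\left(|\nabla u|^2+e^{-2u}+(2u-1)\mathbf 1_Y\right)dA_\tau,
\end{equation}
where the gradient is now taken in the metric $\tau$.

The surface $(\partial_cM,\tau)$ is tiled by $12|\chi|$ copies of the quadrilateral with a flat $y\times c$ rectangle attached to its base. On a tile, let $s\in[0,y]$ be arclength along the base, measured from the side with two right angles. Let $z$ be minus the distance to the base in the rectangle, and the hyperbolic sine of that distance in the quadrilateral. Then $dA_\tau=ds\,dz$ and $|\nabla u|^2\ge u_z^2$. By the trigonometry of Lambert quadrilaterals, the tile is $\{-c\le z\le h(s)\}$, where
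$$h(s)=\frac{3\cosh s}{\sqrt{64-9\sinh^2s}},\qquad\int_0^sh=\sin^{-1}\left(\tfrac38\sinh s\right).$$

Fix $s$, and write $h=h(s)$ and $\mu=h/(h+c)$. The function $\Phi(z)=\int_{-c}^z(\mathbf 1_{z>0}-\mu)$ vanishes at $-c$ and at $h$, so
$$\int_{-c}^h\big(u_z^2+2u(\mathbf 1_{z>0}-\mu)\big)\,dz=\int_{-c}^h(u_z^2-2u_z\Phi)\,dz\ge-\int_{-c}^h\Phi^2dz=-\frac{h^2c^2}{3(h+c)}.$$
Moreover $e^{-2u}+2\mu u\ge\mu-\mu\log\mu$ for all real $u$. Adding these, we see that the integral over $z$ of the integrand in \eqref{dual} is at least
$$G(h)=h\log\left(1+\frac ch\right)-\frac{h^2c^2}{3(h+c)}.$$
Therefore
$$V_C(M)-V_R(M)\ge3|\chi|\left(yc+\int_0^yG(h(s))\,ds\right).$$
For the limiting value of $c$ we have the following values, rounded to five places.
$$\begin{array}{c|c|c|c}
h(s)&s&\int_0^sh&G(h(s))\\ \hline
3/8&0&0&0.27027\\
1/2&0.72391&0.30030&0.28767\\
5/\sqrt{48}&1.09861&0.52360&0.30285
\end{array}$$
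The function $G$ is concave, so it lies above its chords on $[\frac38,\frac12]$ and on $[\frac12,\frac5{\sqrt{48}}]$. Integrating these two affine functions of $h(s)$ gives
$$\int_0^yG(h(s))\,ds>0.199+0.110=0.309.$$
Since $3(0.4586+0.309)>2.3$, the proposition holds for $b$ close enough to $1$.
\end{proof}

We turn to the two results on compressible boundary.

\begin{proof}[Proof of Theorem \ref{main nu}]
The first pair of inequalities follows from Proposition \ref{moduli} and \eqref{collar data}, since $\pi^2+1<11$ and $0.89\pi^2>5.5$. The set $\Sh$ has at most $\frac32|\chi|$ elements, each of length at least $2\nu$, which gives the upper bound in terms of $\nu$. If $\nu\le\sinh^{-1}(1)$, then some element of $\Sh$ has length $2\nu$. Every term $\pi^3/\ell(\gamma)-11$ is positive, so the lower bound follows.

For optimality, take a handlebody of any genus at least $2$ and a pants decomposition of its boundary by $\frac32|\chi|$ meridians. Every marked conformal structure on the boundary is realized by a convex cocompact structure. Give all of these meridians the same small length $2\nu$. By the collar theorem they are the shortest closed geodesics, and
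\begin{equation}\label{pinched}
V_C(M)-V_R(M)\ge\frac32|\chi|\left(\frac{\pi^3}{2\nu}-11\right).
\end{equation}
If instead one meridian has length $2\nu\to0$ and the other Fenchel--Nielsen coordinates are fixed, then all other closed geodesics in $\Sh$ have length bounded below, so $V_C(M)-V_R(M)=\frac{\pi^3}{2\nu}+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main eta}]
The first bound is \eqref{all eta}. For the second, put $\eta_1=\min\{1,\eta\}$. If $\gamma\in\Sh$, then Lemma \ref{neck} gives
$$\frac{T_\gamma}2\le\sinh^{-1}\left(\frac\pi{\eta_1}\right)\le\log\frac1{\eta_1}+\sinh^{-1}(\pi).$$
So, by \eqref{round},
$$\pi^2m_\gamma+5.5\le\frac\pi2(T_\gamma+\log18)+5.5\le\pi\log\frac1{\eta_1}+16.$$
There are at most $\frac32|\chi|$ such curves, so Proposition \ref{moduli} gives
$$V_C(M)-V_R(M)\le|\chi|\left(\frac{3\pi}2\log\frac1{\eta_1}+24+40\right).$$

Finally, consider the handlebodies in \eqref{pinched}. By Lemma \ref{neck} and \eqref{round}, $\eta\to0$ as $\nu\to0$. Bridgeman and Canary \cite[Lemma 8.1]{BC03} showed that $\eta\ge c_0e^{-\pi^2/2\nu}$ for a universal constant $c_0>0$. Hence \eqref{pinched} implies that
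$$V_C(M)-V_R(M)\ge|\chi|\left(\frac{3\pi}2\log\frac1\eta-c_1\right)$$
for a universal constant $c_1$, and so the coefficient $\frac{3\pi}2$ is optimal.
\end{proof}

\end{document}
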